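\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\R{{\mathbb R}}
\def\U{{\mathbb U}}
\def\V{{\mathbb V}}
\def\W{{\mathbb W}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\Z{{\mathbb Z}}
\def\I{{\mathbb I}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\title{Free dual Lukacs regressions and operator convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54. Secondary: 62E10, 47A63.}
\keywords{Lukacs characterization, conditional moments, operator convex function, free-Poisson distribution, free-binomial distribution}

\begin{document}
\begin{abstract}
Let $\U$ and $\V$ be free, $\X=\V^{1/2}\U\V^{1/2}$ and $\Y=\V-\X$. Constancy of the conditional moments of $\Y$ given $\X$ of orders $(1,2)$, $(-1,1)$ or $(-2,-1)$ is known to characterize the free-Poisson and free-binomial laws. First, we show that the square in the pair $(1,2)$ can be replaced by any non-affine operator convex function, provided that the function is rational or $\U$ has no atom at zero. The first moment can also be replaced by a resolvent. This gives two intervals of real orders and a characterization without moment assumptions. Second, we settle four further pairs of integer orders, among them $(1,3)$. Third, we show that operator convexity cannot be weakened to strict convexity.
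\end{abstract}
\maketitle

\section{Introduction}
Many classical characterizations of distributions by independence or by regression have counterparts in free probability. A basic example is the theorem of Lukacs \cite{Lukacs}: positive, non-degenerate, independent $X$ and $Y$ are gamma distributed whenever $U=X/(X+Y)$ and $V=X+Y$ are independent. For its free version see \cite{BoBr,SzpLukacs}.

In the dual scheme one starts from independent $U$ and $V$ and imposes conditions on $X=UV$ and $Y=(1-U)V$. Bobecka and Weso\l owski \cite{BobWes} proved that $U$ is beta and $V$ is gamma if $E(Y^i|X)$ and $E(Y^j|X)$ are constant, where $(i,j)$ is one of
$$(1,2),\qquad(-1,1),\qquad(-2,-1).$$

In the non-commutative setting $\U$ and $\V$ are free, and
\be\label{XY}
\X=\V^{\frac12}\,\U\,\V^{\frac12},\qquad \Y=\V^{\frac12}(\I-\U)\V^{\frac12}.
\ee
Szpojankowski and Weso\l owski \cite{SW} showed that the pair $(1,2)$ forces $\V$ to be free-Poisson and $\U$ to be free-binomial. The other two pairs were treated by Szpojankowski \cite{SzpNeg}. Ejsmont, Franz and Szpojankowski \cite{EFS} extended the case $(1,2)$ to unbounded variables by subordination (they also allow $\U\not\le\I$, which we do not). The negative orders were revisited with Boolean cumulants in \cite{SW2}. To our knowledge no other pair has been settled. In all three cases the regressions give algebraic equations which can be solved explicitly.

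Here we replace explicit solution by a maximum principle. The main result, proved in Section 4, says that the regression of $\Y$ together with the regression of \emph{any} non-affine operator convex function of $\Y$ gives the characterization. The first condition may instead concern $(\tau+\Y)^{-1}$, $\tau\ge0$. For non-rational functions we need, except when $\tau=0$, that the atom of $\U$ at $0$ is not heavier than its atom at $1$. Section 5 goes beyond the operator convex range. Altogether we obtain the pairs of orders
$$
\{1,s\},\ \ s\in[-1,2]\cup\{-2,3\},\qquad\qquad \{-1,s\},\ \ s\in[-2,1]\cup\{-3,2\},
$$
where the two orders are distinct and order $0$ stands for the logarithm. The condition on atoms is used only for $\{1,s\}$ with $s\in(-1,2)$.

It is natural to conjecture that every strictly convex function can replace the square, which would give all pairs $\{1,s\}$. In Section 6 we disprove this conjecture. The counterexample is not a power, and the problem for arbitrary pairs of powers remains open. We also do not know whether the condition on atoms can be dropped.

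Section 2 fixes notation, and Section 3 contains the formula on which all the proofs rest.

\section{Preliminaries}
Let $(\mathcal A,\varphi)$ be a tracial $W^*$-probability space. \emph{Throughout the paper $\U\in\mathcal A$ is not a scalar, $0\le\U\le\I$, and $\V$ is a positive operator affiliated with $\mathcal A$, free from $\U$, whose distribution has no atom at $0$.} No moments of $\V$ are assumed to exist. We put $\W=\I-\U$ and define $\X,\Y$ by \eqref{XY}.

A function $f$ has \emph{constant regression} if $f(\Y)$ is integrable and $\varphi(f(\Y)|\X)$ is a scalar. Functions on $(0,\infty)$ are extended to $0$ by their limits. We write $F[x_0,\dots,x_n]$ for divided differences, and \emph{quadratic} means polynomial of degree at most two.

For a positive $\Z\ne0$ with distribution $\mu_\Z$ let $a_\Z=1-\mu_\Z(\{0\})$. The map $z\mapsto\varphi(\Z(z-\Z)^{-1})$ is a bijection of $(-\infty,0)$ onto $(-a_\Z,0)$. Denote its inverse by $z_\Z$. Then $T_\Z(h)=hz_\Z(h)/(1+h)$ is the reciprocal of the $S$-transform. By \cite{BV93}, $a_\X=a_\U$, $a_\Y=a_\W$, and
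\be\label{S}
T_\X=T_\U T_\V\ \text{ on }(-a_\U,0),\qquad T_\Y=T_\W T_\V\ \text{ on }(-a_\W,0).
\ee
The free-Poisson law $\nu(\lambda,\gamma)$ and the free-binomial law $\beta(\sigma,\theta)$ are determined, see \cite{SW}, by
$$T(h)=\gamma(\lambda+h)\qquad\text{and}\qquad T(h)=\frac{\sigma+h}{\sigma+\theta+h},$$
respectively. Here $\sigma,\theta>0$ and $\sigma+\theta\ge1$. The law $\beta(\sigma,\theta)$ has a continuous part if $\sigma+\theta>1$, and is carried by $\{0,1\}$ otherwise.

For $t\in[0,\infty]$ put
$$
\ell_t(y)=\frac{t+y}{1+t},\qquad \ell_\infty(y)=1,\qquad f_t(y)=\frac{y-1}{\ell_t(y)}.
$$
Constant regression of $f_t$ means constant regression of $(t+y)^{-1}$ if $t<\infty$, and of $y$ if $t=\infty$. A function $F$ on $(0,\infty)$ is operator convex if and only if
\be\label{rep}
F(y)=A+By+\int_{[0,\infty]}\frac{(y-1)^2}{\ell_t(y)}\,\m(dt)
\ee
with real $A,B$ and a finite positive measure $\m$, see e.g. \cite{FH}. Up to sign, $\log y$, $y\log y$ and $y^s$, $s\in[-1,2]$, are operator convex.

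\section{Conditional distribution of $\Y$ given $\X$}
For $\xi<1$ let
$$h=\varphi\big(\xi\U(\I-\xi\U)^{-1}\big),\qquad \alpha=\varphi\big(\xi\W(\I-\xi\U)^{-1}\big).$$
Then $h$ increases from $-a_\U$ to $b_*=\varphi(\U\W^{-1})\in(0,\infty]$, and $\alpha=\alpha(h)$ is real analytic with
$$\alpha'(h)=\frac{\varphi(\W(\I-\xi\U)^{-2})}{\varphi(\U(\I-\xi\U)^{-2})}.$$
Raising $\xi$ tilts the weight $(1-\xi x)^{-2}$ towards larger $x$, so this ratio decreases. Thus $\alpha$ is increasing and strictly concave, with $\alpha(0)=0$ and $\alpha(b_*-)=a_\W$. Directly from the definitions,
$$T_\U(h)=\frac{h}{h+\alpha(h)}\quad(h<0),\qquad T_\W(-\alpha(b))=\frac{\alpha(b)}{b+\alpha(b)}\quad(b>0).$$

Put $J(h)=hz_\V(h)$ on $(-1,0)$, so that $J(-1+)=0$. With $z=z_\V(h)$ we have $J'(h)=\varphi(\V^2(z-\V)^{-2})/\varphi(\V(z-\V)^{-2})$. By the same tilting argument $J$ is increasing and convex. Further, let
$$P(h)=hz_\X(h),\qquad \kappa_t=\varphi(\Y(t+\Y)^{-1}),\qquad b_t=\alpha^{-1}(\kappa_t),\qquad q_t(h)=(h+\kappa_t)(h-b_t).$$
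As $t$ runs from $0$ to $\infty$, $\kappa_t$ decreases from $\kappa_0=a_\W$ to $\kappa_\infty=0$, and $b_t$ decreases from $b_0=b_*$ to $b_\infty=0$. In this notation \eqref{S} reads
\be\label{PJ}
(h+\alpha(h))P(h)=hJ(h),\qquad J(-\kappa_t)=t(\kappa_t+b_t).
\ee

For $h\in(-a_\U,0)$ and $z=z_\X(h)$ define a probability measure $\pi_h\le\mu_\Y/|h|$ and a number $r_t(h)$ by
$$
\pi_h(B)=\frac1h\,\varphi\big(\X(z-\X)^{-1}1_B(\Y)\big),\qquad \frac1{r_t(h)}=\int\frac{\pi_h(dy)}{t+y}.
$$
If $f$ has constant regression, then $\int f\,d\pi_h=\varphi(f(\Y))$ for all $h$. Conversely, if $a_\U=1$ and $\int f\,d\pi_h$ is constant on an interval, then $f$ has constant regression, by uniqueness for Cauchy transforms.

The next formula is closely related to the multiplicativity of the opposite bi-free partial $S$-transform \cite{HW,Sk} and to the conditional expectations computed in \cite{SW2}. We give a direct proof, using Haagerup's factorization of resolvents \cite{Haa}.

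\begin{proposition}\label{two}
For $h\in(-a_\U,0)$ and $0<t<\infty$,
\be\label{basic}
q_t(h)\,r_t(h)=th(h-b_t)+(\alpha(h)-\kappa_t)P(h).
\ee
\end{proposition}
\begin{proof}
Let $z=z_\X(h)$, $w=-t$, $R=(z-\X)^{-1}$, $S=(w-\Y)^{-1}$, and put $\Psi=\varphi(\X RS)=-h/r_t(h)$, $\Phi=\varphi(RS\Y)$. Since $zR=\I+\X R$ and $wS=\I+S\Y$, we have $w\Psi-z\Phi=h+\kappa_t$. Hence it suffices to prove
\be\label{loop}
(h-b_t)\Phi=(\alpha(h)-\kappa_t)\Psi.
\ee
If $\V$ is replaced by $\min(\max(\V,1/n),n)$, the corresponding $\X,\Y$ converge in measure, so both sides of \eqref{loop} converge for fixed $z,w$. We may thus assume that $\V$ is bounded and invertible. By analyticity we may also take $|z|$ and $t$ large.

Put $u=z_\U(h)$, $p=z_\V(h)$ and $G=\varphi((u-\U)^{-1})=h+\alpha(h)$. By \eqref{PJ}, $z/p=h/G=u-1/G$. Therefore
$$(z\V^{-1}-z/p)^{-1}=G(\I+a),\qquad(u-\U)^{-1}=G(\I+e),$$
where $a$ and $e$ are centered functions of $\V$ and $\U$, and $\|ae\|<1$ for large $|z|$. Moreover
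$$z\V^{-1}-\U=(z\V^{-1}-z/p)+(u-\U)-G^{-1}=G^{-1}(\I+a)^{-1}(\I-ae)(\I+e)^{-1},$$
so $\V^{1/2}R\V^{1/2}=(u-\U)^{-1}(\I-ae)^{-1}(\I+a)$. The same argument for $\Y$, followed by taking adjoints, gives $\V^{1/2}S\V^{1/2}=(\I+a')(\I-e'a')^{-1}(v-\W)^{-1}$ with $v=z_\W(-\kappa_t)$. Thus
$$
\V^{\frac12}RS\V^{\frac12}=(u-\U)^{-1}\,\Theta\,(v-\W)^{-1},\qquad \Theta=\sum_{m,n\ge0}(ae)^mC(e'a')^n,
$$
where $C$ is a function of $\V$.

Center $C$, then $ee'$, then $aa'$, and so on. By induction each term of $\Theta$ is a linear combination of $\I$ and of alternating products of centered elements, each containing a function of $\V$. Consequently $\varphi(x\Theta)=\varphi(x)\varphi(\Theta)$ for every function $x$ of $\U$.

Let $u'=1-v$, so that $b_t=\varphi(\U(u'-\U)^{-1})$ and $\kappa_t=\varphi(\W(u'-\U)^{-1})$. Traciality and the resolvent identity give
$$
\Psi=\varphi(\U\V^{\frac12}RS\V^{\frac12})=\varphi(\Theta)\frac{h-b_t}{u-u'},\qquad
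\Phi=\varphi(\W\V^{\frac12}RS\V^{\frac12})=\varphi(\Theta)\frac{\alpha(h)-\kappa_t}{u-u'},
$$
and \eqref{loop} follows.
\end{proof}

One regression condition allows us to continue $P$ through $0$ and to turn \eqref{basic} into a divided difference. Write $c=\varphi(\Y)$ and $d=\varphi(\X)$.

\begin{proposition}\label{first}
Let $\tau\in[0,\infty]$ and let $f_\tau$ have constant regression. Put $c_\tau=1/\varphi((\tau+\Y)^{-1})-\tau$ and $c_\infty=c$. Then $\V$ is bounded, and $P$ extends analytically to $(-1,b_*)$ with $P(-1+)=0$ and $P(0)=d$. On $(-a_\U,b_*)$,
\be\label{Pa}
P(h)=\frac{c_\tau(1+h)}{\alpha[h,b_\tau]}>0.
\ee
The function $r_t$ extends analytically to $(-1,b_*)$ by
\be\label{dd}
r_t(h)=t+c_\tau+(\kappa_\tau-\kappa_t)\varpi_t(h),\qquad \varpi_t(h):=P[h,-\kappa_t,b_t].
\ee
Moreover $b_t=\varphi(\X(t+\Y)^{-1})$ and $r_t(0)=d/b_t$.

If $P$ is quadratic, then $\V$ has distribution $\nu(\sigma+\theta,\gamma)$ and $\U$ has distribution $\beta(\sigma,\theta)$, where $\gamma>0$, $\sigma=d/\gamma$ and $\theta=c/\gamma$.
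\end{proposition}
\begin{proof}
We first show that $\alpha P=Q$ on $(-a_\U,0)$, where
$$Q(h):=\kappa_\tau P(h)+c_\tau(1+h)(h-b_\tau).$$
For $0<\tau<\infty$ insert $r_\tau(h)=\tau+c_\tau=\tau/(1-\kappa_\tau)$ into \eqref{basic}. For $\tau=0$ let $t\to0$. Then $\kappa_t\to1$ and $r_t(h)\to c_0>0$, so \eqref{basic} forces $b_*<\infty$ and gives the claim. For $\tau=\infty$ use that, by \eqref{basic},
\be\label{mean}
\int y\,\pi_h(dy)=\lim_{t\to\infty}(r_t(h)-t)=\frac{\alpha(h)P(h)-ch}{h^2}.
\ee
This yields \eqref{Pa}, which extends $P$ to $(-a_\U,b_*)$. Now $z_\V(h)=(h+\alpha(h))P(h)/h^2$ has a simple pole at $0$. So $\varphi(\V(z-\V)^{-1})$ is analytic at infinity, and $\V$ is bounded. Clearly $P(0)=\lim_{z\to-\infty}z\varphi(\X(z-\X)^{-1})=d$.

By \eqref{PJ} we have $Q+hP=hJ$, that is,
$$(h+\kappa_\tau)P(h)=hJ(h)-c_\tau(1+h)(h-b_\tau).$$
This extends $P$ to $(-1,0)$; for $0<\tau<\infty$ the right side vanishes at $-\kappa_\tau$ by \eqref{PJ}. It also gives $P(-1+)=0$. For $\tau>0$ this is clear. For $\tau=0$ put $h=-\kappa_t$ and use \eqref{PJ} together with $t/(1-\kappa_t)\to c_0$.

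The right side of \eqref{basic} now extends to $(-1,b_*)$ as
\be\label{D}
D_t(h)=th(h-b_t)+Q(h)-\kappa_tP(h).
\ee
It vanishes at $b_t$ since $Q=\alpha P$ there. It vanishes at $-\kappa_t$ by $Q+hP=hJ$ and \eqref{PJ}. Hence $r_t=D_t/q_t=D_t[h,-\kappa_t,b_t]$, which is \eqref{dd}. At $h=0$ we get $r_t(0)=d/b_t$, while by definition $1/r_t(0-)=\varphi(\X(t+\Y)^{-1})/d$.

Finally, let $P$ be quadratic. Then $P=(1+h)(d+\gamma h)$ for some $\gamma$. Also $Q$ is quadratic, vanishes at $-1$ and $0$, and $Q'(0)=\alpha'(0)d=c$. So $Q=ch(1+h)$, and
$$T_\V(h)=c+d+\gamma h,\qquad T_\U(h)=\frac{d+\gamma h}{c+d+\gamma h}.$$
Here $\gamma=\operatorname{Var}(\V)/\varphi(\V)\ge0$, and $\gamma\ne0$ because $\U$ is not a scalar.
\end{proof}

\section{Dual Lukacs regression for operator convex functions}
The following theorem is the main result. For $\tau=\infty$ and $g(y)=y^2$ it reduces to Th.~4.1 of \cite{SW}.

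\begin{theorem}\label{main}
Let $\tau\in[0,\infty]$ and let $g:(0,\infty)\to\R$ be such that $\ell_\tau g$ is operator convex or operator concave, and not affine. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $\mu_\U(\{0\})\le\mu_\U(\{1\})$, for instance $\U$ has no atom at $0$;
\item[(b)] $\tau=0$;
\item[(c)] $g$ is rational.
\end{itemize}
If $\varphi(f_\tau(\Y)|\X)$ and $\varphi(g(\Y)|\X)$ are scalars, then $\V$ has a free-Poisson distribution $\nu(\sigma+\theta,\gamma)$ and $\U$ has the free-binomial distribution $\beta(\sigma,\theta)$, where $\sigma=d/\gamma$ and $\theta=c/\gamma$.
\end{theorem}

We work on the interval $I=(-a_\W,b_*)$, which contains $-\kappa_t$ and $b_t$ for all $t\in(0,\infty]$. The maximum principle is contained in the next lemma, whose point is that $h_0$ does not depend on $t$.

\begin{lemma}\label{max}
In the setting of Proposition \ref{first} suppose that $P$ is not quadratic. Then there exist $h_0\in I$, $\epsilon\in\{-1,1\}$ and $\eta>0$ such that
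$$\epsilon\,\varpi_t'(h_0)\ge\frac{\eta}{b_t+2}\qquad\text{for all }t\in(0,\infty].$$
\end{lemma}
\begin{proof}
The function $F(h)=P[h,0]$ is analytic on $I$, is not affine, and has a finite limit at the left end. By \eqref{Pa} and concavity of $\alpha$, either $b_*<\infty$ and $F$ has a limit in $(-\infty,\infty]$ at $b_*$, or $b_*=\infty$ and $F(h)/h$ has a finite limit.

We claim that, for some sign $\epsilon$ and some affine $L$, the function $\epsilon F-L$ takes a value in $I$ smaller than its limits at both ends. If $b_*$ and both limits are finite, subtract the chord and choose the sign. If $b_*<\infty$ and $F(b_*-)=\infty$, take $\epsilon=1$ and $L$ of large slope. If $b_*=\infty$, subtract the line of slope $\lim F(h)/h$ through the left end of the graph, choose the sign, and add a small positive multiple of $h+a_\W$.

For small $\eta'>0$ the function $\epsilon F-L-\eta'/(h+2)$ then attains its minimum at some $h_0\in I$. Its divided differences at $h_0,h_0,h$ are nonnegative. So $\psi(h)=F[h_0,h_0,h]$ satisfies $\epsilon\psi(h)\ge\eta/(h+2)$ on $I$, where $\eta=\eta'/(h_0+2)^2$. Since $P(h)-h(h-h_0)^2\psi(h)$ is quadratic,
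$$
\varpi_t'(h_0)=P[h_0,h_0,-\kappa_t,b_t]=\frac{b_t\psi(b_t)+\kappa_t\psi(-\kappa_t)}{b_t+\kappa_t},
$$
which is read as $\psi(0)$ for $t=\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{first} it suffices to show that $P$ is quadratic. Suppose it is not, and take $h_0,\epsilon,\eta$ from Lemma \ref{max}.

\emph{Step 1: the equation.} Changing the sign of $g$ if necessary, \eqref{rep} gives $g=A+Bf_\tau+\int f_tf_\tau\,\m(dt)$ with $\m\ne0$ and $f_tf_\tau\ge0$. Put $\Gamma_t(h)=\int f_tf_\tau\,d\pi_h$. By Tonelli's theorem,
\be\label{eq}
\int\Gamma_t(h)\,\m(dt)\quad\text{is finite and constant for }h\in(-a_\U,0).
\ee
Since $1/f_t=(y-1)^{-1}+(1+t)^{-1}$, for $0<t<\infty$, $t\ne\tau$, we have
\be\label{Gam}
\Gamma_t(h)=\frac{\varphi(f_\tau(\Y))-(1+t)+(1+t)^2/r_t(h)}{(1+t)^{-1}-(1+\tau)^{-1}}.
\ee
Let $\rho_t=r_t/(1+t)$, $\rho_\infty=1$, and
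$$\lambda_t=\frac{\kappa_t-\kappa_\tau}{(1+t)^{-1}-(1+\tau)^{-1}}=\varphi\big(\Y\ell_t(\Y)^{-1}\ell_\tau(\Y)^{-1}\big).$$
As $y/\ell_t(y)$ lies between $y$ and $1$, the numbers $\lambda_t$ lie between two positive constants. Fix $h_1\in I\cap(-a_\U,0)$. From \eqref{dd} and \eqref{Gam},
\be\label{der}
\Gamma_t(h)-\Gamma_t(h_1)=\lambda_t\frac{\varpi_t(h)-\varpi_t(h_1)}{\rho_t(h)\rho_t(h_1)},\qquad \Gamma_t'(h)=\lambda_t\frac{\varpi_t'(h)}{\rho_t(h)^2}.
\ee
By continuity this holds for all $t\in(0,\infty]$, and it extends $\Gamma_t$ meromorphically to $I$. Our aim is to differentiate \eqref{eq} at $h_0$.

\emph{Step 2: case {\rm(c)} with $\tau>0$.} By Stieltjes inversion $\m$ has finite support. If $\m(\{0\})>0$, then $\varphi(\Y^{-1})<\infty$. In that case $b_*=\varphi(\X\Y^{-1})<\infty$ and $P$ has finite limits at both ends of $I$, so \eqref{der} and Lemma \ref{max} extend to $t=0$.

Thus \eqref{eq} is a finite sum of meromorphic functions and is constant on $I$. At real points close to $h_0$ and different from it, every summand has a derivative of strict sign $\epsilon$. This is a contradiction. From now on assume (a) or (b).

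\emph{Step 3: positivity.} Using $Q=\alpha P$ for $h\ge0$, and $Q+hP=hJ$ and \eqref{PJ} for $h<0$, we get from \eqref{D}
\be\label{pos}
r_t(h)=\frac{th+P(h)\,\alpha[h,b_t]}{h+\kappa_t}\ \ (h\ge0),\qquad
r_t(h)=\frac{|h|\,(t+J[h,-\kappa_t])+P(h)}{|h|+b_t}\ \ (h<0).
\ee
The first expression is positive. Under (a) we have $I\subset(-a_\U,b_*)$, so the second numerator is at least $P(h)>0$. Under (b), \eqref{D} shows that $r_t\to c_0$ as $t\to0$. The second numerator is nondecreasing in $t$, because $J$ is convex, so it is at least $c_0(|h|+b_*)$. In both cases $r_t>0$ on $I$.

As $t\to0$, the quantity $tb_t=J(-\kappa_t)-t\kappa_t$ has a finite limit. Hence $(1+b_t)r_t=(1+b_t)D_t/q_t$ converges locally uniformly in a complex neighbourhood of $I$. The limit is positive on $I$: for $h<0$ by the bounds just given, and for $h\ge0$ by \eqref{pos} and $\alpha(h)<a_\W$.

\emph{Step 4: domination.} Let $K\subset I$ be a compact interval containing $h_0$ and $h_1$. We claim that on some complex neighbourhood of $K$ all $\Gamma_t$, $t\in(0,\infty]$, are analytic and
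\be\label{dom}
|\Gamma_t(h)|\le C(1+\Gamma_t(h_1)).
\ee
For $t$ bounded away from $0$ this follows from \eqref{der}, since $\rho_t(h)$ is jointly continuous and positive for real $h$.

Let $t$ be small. If $\tau>0$, then \eqref{Gam} and Step 3 give $|\Gamma_t(h)|\le C(1+b_t)\le C'(1+\Gamma_t(h_1))$. If $\tau=0$, then \eqref{dd}, \eqref{Gam} and the Lagrange formula for $\varpi_t$ give, uniformly in $h$,
$$
\Gamma_t(h)=O(1)+\frac{(1+t)^3(1-\kappa_t)}{t\,c_0\,r_t(h)}\,\varpi_t(h),\qquad
\varpi_t(h)=O(1)+\frac{P(b_t)}{(b_t-h)(b_t+\kappa_t)}.
$$
Here $(1-\kappa_t)/t\to1/c_0$, $r_t\to c_0$, $b_t\to b_*<\infty$ and $P(b_t)>0$. So $|\Gamma_t(h)|\le C(1+P(b_t))\le C'(1+\Gamma_t(h_1))$, and \eqref{dom} is proved.

If $\m(\{0\})>0$, then $\Gamma_0$ is finite on $(-a_\U,0)$, and $\Gamma_t\to\Gamma_0$ there as $t\to0$ by dominated convergence. By \eqref{dom} and Vitali's theorem the convergence extends to the neighbourhood of $K$.

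\emph{Step 5: conclusion.} By \eqref{dom} the integral in \eqref{eq} is analytic near $K$, hence constant there, and it may be differentiated under the integral sign. By Step 3, $(1+b_t)\rho_t(h_0)$ is bounded in $t$. Therefore \eqref{der} and Lemma \ref{max} give
$$\epsilon\,\Gamma_t'(h_0)\ge\frac{\lambda_t\,\eta}{(b_t+2)\rho_t(h_0)^2}\ge\eta_1>0\qquad\text{for all }t\in(0,\infty].$$
In the limit the bound $\eta_1$ also holds for $t=0$ if $\m(\{0\})>0$. Thus $\int\Gamma_t'(h_0)\,\m(dt)\ne0$, a contradiction.
\end{proof}

\begin{corollary}
Read $y^0$ as $\log y$. The conclusion of Theorem \ref{main} holds in each of the following cases:
\begin{itemize}
\item $y^{-1}$ and $y^s$ have constant regression for some $s\in[-2,1]\setminus\{-1\}$;
\item $y$ and $y^s$ have constant regression for some $s\in[-1,2]\setminus\{1\}$, and either {\rm(a)} holds or $s\in\{-1,2\}$.
\end{itemize}
\end{corollary}
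\begin{proof}
Take $\tau=0$ and $\tau=\infty$, respectively.
\end{proof}

\begin{corollary}
The conclusion of Theorem \ref{main} holds if $(t+y)^{-1}$ has constant regression for two values of $t>0$. In particular it holds, without any moment assumption, if $\X$ and $\Y$ are free.
\end{corollary}
\begin{proof}
Call the two values $\tau$ and $t$. The function $(\tau+y)/(t+y)$ is rational, not affine, and operator convex or operator concave.
\end{proof}

\section{Four further pairs of integer orders}
The next four pairs are not covered by Theorem \ref{main}. Here the regression does not by itself force $P$ to be quadratic. It leaves free parameters, and we remove them by locating zeros of an auxiliary function in $(-1,b_*)$.

\begin{theorem}
Let $(i,j)$ be one of $(1,3)$, $(-1,2)$, $(-2,1)$, $(-3,-1)$. If $\varphi(\Y^i|\X)$ and $\varphi(\Y^j|\X)$ are scalars, then the conclusion of Theorem \ref{main} holds.
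\end{theorem}
\begin{proof}
Proposition \ref{first} applies with $\tau=\infty$ or $\tau=0$, and we must show that $P$ is quadratic. Put $m_k=\varphi(\Y^k)$, $d_k=\varphi(\X\Y^k)$ and $M_k(h)=\int y^k\,d\pi_h$. The identities below are derived for $h\in(-a_\U,0)$ and extend to $(-1,b_*)$ by analyticity.

Let $P_2=P[h,0,0]$ and $P_3=P[h,0,0,0]$, so that $P_2=P_2(0)+hP_3$. As $t\to\infty$,
\begin{gather*}
r_t=t+M_1-\frac{M_2-M_1^2}{t}+\frac{M_3-2M_1M_2+M_1^3}{t^2}+O(t^{-3}),\\
\kappa_t=\frac ct-\frac{m_2}{t^2}+O(t^{-3}),\qquad \varpi_t=P_2+\frac{(d-c)P_3}{t}+O(t^{-2}).
\end{gather*}

\emph{The pair $(1,3)$.} Comparing coefficients in \eqref{dd} gives $M_3=c^3+(m_2+2c^2)P_2+c(c-d)P_3$. Hence $(h-h^*)P_3(h)$ is constant, where
$$h^*=\frac{c(d-c)}{m_2+2c^2}>-1.$$
Concavity of $\alpha$, the equality $\alpha'(0)=c/d$ and the Cauchy--Schwarz inequality give $b_*\ge a_\W d/c\ge cd/m_2>h^*$. So the constant is $0$, and $P_3=0$.

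\emph{The pair $(-1,2)$.} Now $M_1=c_0+P_2=Q[h,0,0]$ and $M_2=M_1^2+cP_2+(c-d)P_3$. Hence $P_3\Delta$ is constant, where
$$\Delta(h)=h\big(M_1(h)+M_1(0)+c\big)+c-d=\frac{Q(h)}h+(M_1(0)+c)h-d.$$
Since $Q(-1+)=0$ and $M_1(0)\ge0$, we have $\Delta(-1+)<0$. Since $a_\W=1$, strict concavity of $\alpha$ gives $d/c<b_*$, and $\Delta(d/c)>0$ because $Q=\alpha P>0$ there. So $\Delta$ has a zero without vanishing identically, and $P_3=0$.

In the remaining two cases $a_\W=1$ and $b_*=d_{-1}<\infty$. We expand at $t=0$, to first order for $(-2,1)$ and to second order for $(-3,-1)$:
$$
q_t=q_0+t\dot q+t^2\ddot q+\cdots,\qquad D_t=(Q-P)+t\dot D+t^2\ddot D+\cdots.
$$
Here $q_0=(h+1)(h-b_*)$, $\ddot q$ is affine in $h$, and
$$
\dot q=m_{-1}(b_*-h)+d_{-2}(1+h),\qquad \dot D=h(h-b_*)+m_{-1}P,\qquad \ddot D=d_{-2}h-m_{-2}P.
$$
In each case we find an analytic function $x$ on $(-1,b_*)$ and constants $A,B$ such that
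\be\label{quad}
q_0(Ax^2+Bx)+\dot q\,x\ \text{ is quadratic},\qquad q_0x\to0\ \text{ at }-1\text{ and at }b_*.
\ee

\emph{The pair $(-2,1)$.} Here $Q=ch(1+h)$. Let $x=(Q-P)/q_0$. The condition $M_{-2}=m_{-2}$ says that $r_t=x+m_{-2}x^2t+o(t)$. Hence $\dot D=\dot qx+m_{-2}q_0x^2$. Substituting $P=Q-q_0x$ gives the first part of \eqref{quad} with $A=m_{-2}$, $B=m_{-1}$. The second part follows from $P(-1+)=0$, $Q=\alpha P$ and $\alpha(b_*-)=1$. Moreover $x(0)=d/b_*$ and $d_{-2}=dm_{-2}$.

\emph{The pair $(-3,-1)$.} Here $c_0=1/m_{-1}$ and $r_t=c_0+xt+x_2t^2+o(t^2)$, where $x=(\dot D-c_0\dot q)/q_0$. The condition $M_{-3}=m_{-3}$ says that $x_2-m_{-1}x^2$ is constant. We have $\ddot D=q_0x_2+\dot qx+c_0\ddot q$, and $m_{-1}P-q_0x$ is quadratic. This gives the first part of \eqref{quad} with $A=m_{-1}$, $B=m_{-2}/m_{-1}$. The second part follows from $P(-1+)=0$ and
$$P(b_t)=c_0(1+b_t)\frac{b_*-b_t}{1-\kappa_t}\longrightarrow c_0^2(1+b_*)d_{-2}\qquad(t\to0).$$
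Moreover $b_*=dm_{-1}$, and $r_t(0)=d/b_t$ gives $x(0)=dd_{-2}/b_*^2$.

In both cases \eqref{quad} shows that $(x-x(0))\Delta$ is quadratic, where
$$\Delta=\dot q+q_0\big(A(x+x(0))+B\big).$$
At both ends $\Delta$ has the same limit as $\dot q$, which is positive. On the other hand $\Delta(0)=-d_{-2}$ in the first case, and $\Delta(0)=-d_{-2}-d(m_{-2}-m_{-1}^2)$ in the second. So $\Delta(0)<0$, and $\Delta$ has a zero on each side of $0$. The quadratic $(x-x(0))\Delta$ therefore has three zeros and vanishes. Thus $x$ is constant and $P$ is quadratic.
\end{proof}

\section{Convexity is not sufficient}
We now show that in Theorem \ref{main}, with $\tau=\infty$ and under (a), operator convexity cannot be replaced by strict convexity.

\begin{theorem}
There exist free, bounded, positive, invertible $\U$ and $\V$, and a function $g\in C^\infty(\R)$ with $g''>0$, such that $\varphi(\Y|\X)$ and $\varphi(g(\Y)|\X)$ are scalars, while $\mu_\U$ is carried by two points of $(0,1)$. In particular $\U$ is not free-binomial.
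\end{theorem}
\begin{proof}
Let $\W=\eps\W_0$, where $\W_0$ is uniformly distributed on $\{1,3\}$ and $\eps>0$ is small. In the definition of $\alpha$ substitute $1/\xi=1-\eps(2+1/\delta)$. This gives
$$
\eps h=-\frac{\delta(1-\eps(2+\delta))}{1-\delta^2},\qquad T_\U(h)=1-\eps(2+\delta).
$$
So $\delta$ is an analytic function of $\eps h$ in a disc independent of $\eps$.

\emph{Step 1: construction of $\V$.} We want
$$T_\V(h)=\frac2{\eps(2+\delta)}=\frac1\eps+\frac h2+O(\eps|h|+\eps|h|^2).$$
Existence follows from the superconvergence argument of \cite{BV95}, which we recall. With $h=(2/\eps)^{1/2}\zeta$ we have $(1+h)T_\V(h)/h=\eps^{-1}+(2\eps)^{-1/2}K(\zeta)$. Here $K(\zeta)-\zeta-1/\zeta$ is analytic for $|\zeta|<2$, real on the real axis, and tends to $0$ uniformly as $\eps\to0$. Therefore $\operatorname{Im}K/\operatorname{Im}\zeta$ vanishes on a closed curve near the unit circle and is negative inside it.

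By the argument principle $K$ maps the inside of this curve conformally onto the complement of a real segment. Its inverse is the Cauchy transform of a probability measure on $[-3,3]$. Thus $(1+h)T_\V(h)/h$ is the inverse of the Cauchy transform of a positive measure $\varrho$, supported within $O(\eps^{-1/2})$ of $1/\eps$. Taking $h=-1$ shows that $\int x^{-1}\varrho(dx)=1$. We let $\mu_\V(dx)=x^{-1}\varrho(dx)$.

Now $c=2$ and $T_\V(1-T_\U)=2$, that is, $\alpha P=2h(1+h)$. By \eqref{mean}, $\varphi(\Y|\X)=2\,\I$. Also $\|\eps\V-\I\|\to0$, so $\|\Y-\W_0\|\to0$ and $\|\eps\X-\I\|\to0$.

\emph{Step 2: the limit $\eps\to0$.} Put $k=\varphi(\Y(w-\Y)^{-1})$ and $l=\varphi(\X(w-\Y)^{-1})$. By \eqref{basic}, continued analytically in $w=-t$, the reciprocal Cauchy transform of $\pi_h$ is
$$
N_\eps(\delta,w)=\frac{h(h+l)w-2h(1+h)-k(1+h)(T_\V(h)-2)}{(h-k)(h+l)}.
$$
The numerator vanishes at $h=k$, by the continuation of the second identity in \eqref{PJ}. As $\eps\to0$,
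$$k\to\frac{2w-3}{(w-1)(w-3)},\qquad \eps l\to\frac{w-2}{(w-1)(w-3)}.$$
Fix a small $\delta_1>0$, and let $w$ range over a compact subset of the punctured closed discs of radius $1/4$ around $1$ and $3$. For small $\eps$ the function $N_\eps$ is analytic for $|\delta|\le\delta_1$. It converges uniformly, first for $|\delta|=\delta_1$ and then inside by the maximum modulus principle, to
$$
N_0(\delta,w)=\frac{w^2-(4-\delta)w+6/(2+\delta)}{w-2+\delta}.
$$

Let $w_-(\delta)$ and $w_+(\delta)$ be the zeros of $N_0$ near $1$ and $3$. Since $w_+'(0)=-3/4$, we may assume that $w_+$ is univalent for $|\delta|\le\delta_1$ and that $|w_\pm(\delta)-w_\pm(0)|<1/4$ there. The numbers $w_-$, $w_+$, $2+\delta$ have sum $6$ and product $6$. Hence $(y-1)(y-2)(y-3)/y$ takes the same value at $w_-$ and $w_+$. As $N_0=w-2+O(1/w)$ at infinity, the residues of $(w-2)/N_0$ add up to $0$. So the residues of $g^*/N_0$ at $w_\pm$ add up to $0$, where
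$$g^*(y)=\frac{(y-1)(y-2)^2(y-3)}{y}.$$

\emph{Step 3: correcting $g^*$ near $3$.} Let $C'$ be the circle $|w-1|=1/4$. Let $C$ be a circle centered at $3$ whose closed disc lies in $w_+(\{|\delta|<\delta_1/2\})$, and let $H^2$ be the Hardy space of this disc. We look for $f\in H^2$ such that
\be\label{goal}
\frac1{2\pi i}\oint_C\frac{f(w)\,dw}{N_\eps(\delta,w)}+\frac1{2\pi i}\oint_{C'}\frac{g^*(w)\,dw}{N_\eps(\delta,w)}=0\qquad\text{for $\delta$ near }0.
\ee
For $\eps=0$ this holds with $f=g^*$.

For $w$ in an annulus around $C$ and $|\delta|<\delta_1$, Hurwitz's theorem gives
$$\frac1{N_\eps(\delta,w)}=\frac{B_\eps(w)}{\delta_\eps(w)-\delta}+E_\eps(\delta,w),$$
with analytic $\delta_\eps,B_\eps,E_\eps$ converging locally uniformly to $\delta_0=w_+^{-1}$, $B_0$, $E_0$. The limits are analytic in $w$ on the whole closed disc, and $B_0$ has no zeros there.

Let $\Pi_\eps$ be the interior Cauchy projection of the curve $\delta_\eps(C)$, transported to $L^2(C)$ by $\delta_\eps$. Its kernel differs from that of the Riesz projection by a constant multiple of
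$$\frac{\delta_\eps'(w')}{\delta_\eps(w')-\delta_\eps(w)}-\frac1{w'-w},$$
which converges uniformly. Hence $\|\Pi_\eps-\Pi_0\|\to0$, and $\Pi_0$ has range $H^2$.

The left side of \eqref{goal} is analytic inside $\delta_\eps(C)$. Its boundary values, composed with $\delta_\eps$, equal $L_\eps f+\psi_\eps$, where $\psi_\eps$ comes from the integral over $C'$ and
$$L_\eps f=\Pi_\eps(fB_\eps/\delta_\eps')+\frac1{2\pi i}\oint_Cf(w')E_\eps(\delta_\eps(\cdot),w')\,dw'.$$
Both $L_\eps f$ and $\psi_\eps$ lie in the range of $\Pi_\eps$. Moreover $\psi_\eps\to\psi_0$ and $L_\eps\to L_0$ in norm, and $L_0f=fB_0/\delta_0'$ is invertible on $H^2$.

Thus for small $\eps$ the equation $\Pi_0(L_\eps f+\psi_\eps)=0$ has a unique solution $f^\eps\in H^2$, and $f^\eps\to g^*$. The function $L_\eps f^\eps+\psi_\eps$ is fixed by $\Pi_\eps-\Pi_0$, which has norm less than $1$, so it is zero. This proves \eqref{goal}. Averaging $f^\eps(w)$ with $\overline{f^\eps(\bar w)}$, we may take $f^\eps$ real on the real axis.

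\emph{Step 4: convexity.} Define $g=g^*$ near $1$ and $g=f^\eps$ near $3$. For small $\delta>0$, \eqref{goal} says that $\int g\,d\pi_h=0$. Hence $\varphi(g(\Y)|\X)=0$. We have
$$g^*(1)=g^*(3)=0,\quad (g^*)'(1)=-2,\quad (g^*)'(3)=\tfrac23,\quad (g^*)''(1)=14,\quad (g^*)''(3)=\tfrac{26}9.$$
Fix a small $s>0$. For small $\eps$ the intervals $[1-s,1+s]$ and $[3-s,3+s]$ cover the spectrum of $\Y$, and $g''>0$ on them. Also
$$g'(1+s)<g[1+s,3-s]<g'(3-s).$$
Therefore $g$ extends from these two intervals to a smooth function on $\R$ with $g''>0$.
\end{proof}

\end{document}
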